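\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\pp}{\mathcal{P\!P}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\norm}[1]{\left\lvert #1\right\rvert}
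\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\prsc}[2]{\left\langle #1\,,#2\right\rangle}
\newcommand{\dV}{\lvert \mathrm{d}V_M\rvert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Var}{Var}

\title{Roots of Kostlan polynomials:\\ a short proof of the central moments asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ancona and Letendre determined the large degree behavior of all the central moments of the real zeros of a Kostlan polynomial, and of a random real section of a positive line bundle over any real projective curve. We give a short proof of their theorem in its full generality. The error term is uniform in the test-functions and has no logarithmic factor. The main step is a single application of H\"ormander's $L^2$-estimate. It shows that the Kac--Rice densities factorize at large distance up to a small relative error, and it is insensitive to collisions between points. As a result, the densities never have to be bounded or desingularized along the diagonal.
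\end{abstract}

\begin{description}
\item[Keywords:] Kostlan polynomials, Complex Fubini--Study model, Kac--Rice formula, Cumulants, H\"ormander's estimate.
\item[Mathematics Subject Classification 2020:] 14P25, 32L05, 32W05, 60F05, 60G15, 60G57.
\end{description}

\tableofcontents


\section{Introduction}
\label{sec intro}

\paragraph{Kostlan polynomials.}

Let $a_0,\dots,a_d$ be independent standard Gaussian variables. The Kostlan polynomial $\sum_k a_k\binom{d}{k}^{1/2}X^k$ has $\sqrt{d}$ real roots on average~\cite{Kos}, and the variance of this number is also of order $\sqrt{d}$, see~\cite{Dal}. Ancona and Letendre~\cite{AL} showed that its normalized central moments converge to those of a Gaussian variable. Their result covers all linear statistics of the roots, it comes with a rate, and it holds on any real projective curve. Our aim is to prove it by a much shorter route.

\paragraph{Framework and background.}

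Let $\X$ be a compact connected Riemann surface with an anti-holomorphic involution, whose fixed locus $M$ is non-empty. Let $\cE$ and $\cL$ be real Hermitian holomorphic line bundles over $\X$, with $\cL$ positive. The curvature of $\cL$ provides a Riemannian metric on $\X$, and we write $\dV$ for the arc-length measure of $M$. Let $s_d$ be a standard Gaussian vector in the space of real holomorphic sections of $\cE\otimes\cL^d$, for the $L^2$-inner product (see Section~\ref{subsec setting}). Kostlan polynomials are the case where $\X=\C P^1$, $\cE$ is trivial and $\cL=\mathcal{O}(1)$.

Let $\nu_d$ be the counting measure of $Z_d=s_d^{-1}(0)\cap M$, so that $\prsc{\nu_d}{\phi}=\sum_{x\in Z_d}\phi(x)$. Given bounded Borel functions $\phi_1,\dots,\phi_p:M\to\R$, we set:
\begin{equation*}
m_p(\nu_d)(\phi_1,\dots,\phi_p)=\esp{\prod_{i=1}^p\bigl(\prsc{\nu_d}{\phi_i}-\esp{\prsc{\nu_d}{\phi_i}}\bigr)}.
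\end{equation*}
These central moments are finite, since the cardinality of $Z_d$ is almost surely at most the degree of $\cE\otimes\cL^d$. The case $p=2$ was settled before~\cite{AL}, in~\cite[Theorems~1.6 and~1.8]{LP}.

\begin{thm}[Letendre--Puchol]
\label{thm variance}
There is a universal constant $\sigma>0$ such that, for any $\phi_1,\phi_2\in\mathcal{C}^0(M)$, we have $m_2(\nu_d)(\phi_1,\phi_2)=d^{\frac12}\sigma^2\int_M\phi_1\phi_2\dV+o(d^{\frac12})$ as $d\to+\infty$.
\end{thm}

\paragraph{Main results.}

We write $\pa_A$ for the set of partitions of a finite set $A$, and $\pa_p$ if $A=\{1,\dots,p\}$. Let $\pp_p\subset\pa_p$ be the set of partitions into pairs. Its cardinality is the $p$-th moment $\mu_p$ of a standard Gaussian variable.

\begin{thm}[Central moments asymptotics]
\label{thm main}
Let $p\geq3$. For any $\phi_1,\dots,\phi_p\in\mathcal{C}^0(M)$ we have, as $d\to+\infty$:
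\begin{align}
m_p(\nu_d)(\phi_1,\dots,\phi_p)
&=\sum_{\cI\in\pp_p}\prod_{\{i,j\}\in\cI}m_2(\nu_d)(\phi_i,\phi_j)+\left(\prod_{i=1}^p\Norm{\phi_i}_\infty\right)O\!\left(d^{\frac12\left\lfloor\frac{p-1}{2}\right\rfloor}\right)\label{eq main 1}\\
&=d^{\frac p4}\sigma^p\sum_{\cI\in\pp_p}\prod_{\{i,j\}\in\cI}\left(\int_M\phi_i\phi_j\dV\right)+o(d^{\frac p4}),\label{eq main 2}
\end{align}
and the $O(\cdot)$ is uniform with respect to $(\phi_1,\dots,\phi_p)$. When all the $\phi_i$ equal $\phi$, the leading terms of~\eqref{eq main 1} and~\eqref{eq main 2} are $\mu_p\Var(\prsc{\nu_d}{\phi})^{\frac p2}$ and $\mu_pd^{\frac p4}\sigma^p\left(\int_M\phi^2\dV\right)^{\frac p2}$ respectively.
\end{thm}

This is~\cite[Theorem~1.12]{AL}, except that the error term of~\eqref{eq main 1} carries an extra factor $(\ln d)^p$ there. It implies a strong Law of Large Numbers and a Central Limit Theorem for $\nu_d$, see~\cite[Section~4]{AL}. As in~\cite{AL}, Theorem~\ref{thm variance} serves only to rewrite~\eqref{eq main 1} as~\eqref{eq main 2}. We obtain~\eqref{eq main 1} from the following bound on joint cumulants, whose definition is recalled in Section~\ref{subsec cumulants}.

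\begin{thm}[Cumulants bound]
\label{thm cumulants}
For each $p\geq2$ there exist $C_p$ and $d_p$ such that, for all $d\geq d_p$ and all bounded Borel functions $\phi_1,\dots,\phi_p$ on $M$:
\begin{equation*}
\bigl\lvert\kappa\bigl(\prsc{\nu_d}{\phi_1},\dots,\prsc{\nu_d}{\phi_p}\bigr)\bigr\rvert\leq C_p\sqrt{d}\,\prod_{i=1}^p\Norm{\phi_i}_\infty.
\end{equation*}
\end{thm}

\paragraph{About the proofs.}

The moments of $\nu_d$ are integrals of Kac--Rice densities $\cR_d(x_1,\dots,x_k)$. The difficulty is that the Gaussian vector defining $\cR_d$ degenerates when some of the $x_i$ collide. The proof in~\cite{AL} starts from two results of Ancona~\cite{Anc}: a uniform upper bound on $\cR_d$, and a factorization of $\cR_d$ up to an additive error. These rest on Olver multispaces and on the asymptotics of the Bergman kernel and of its derivatives. A combinatorial study of partitions of partitions then leads to the theorem. We use none of this, and argue in three steps.
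\begin{enumerate}
\item A linear combination of the values and derivatives of $s_d$ at $x_1,\dots,x_k$ has the form $\prsc{s_d}{v}$, where $v$ is orthogonal to the sections vanishing on the divisor $D=2x_1+\dots+2x_k$. This orthogonality alone forces $v$ to decay exponentially away from $D$, at scale $d^{-\frac12}$ (Lemma~\ref{lem localization}). The proof applies H\"ormander's estimate with a weight having one factor for each point of $D$. The factors are estimated separately, so the relative position of the points plays no role.
\item Distant divisors thus define almost orthogonal subspaces. This gives the factorization of $\cR_d$ up to a small \emph{relative} error (Lemma~\ref{lem factorization}).
\item A relative error can be integrated without any bound on $\cR_d$. We then only need the moments of the number of zeros in a ball of radius $d^{-\frac12}$, which Jensen's formula controls (Lemma~\ref{lem Jensen}). Summing over the cells of a grid proves Theorem~\ref{thm cumulants}.
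\end{enumerate}
The results we quote along the way are all classical, and they are stated in Section~\ref{sec framework}. About the Bergman kernel, we only use that it is of order $d$ on the diagonal.

\paragraph{Other related works.}

The closest argument to ours is that of Nazarov and Sodin~\cite{NS} for the zeros of the Gaussian Entire Function. The second step above, from almost orthogonality to factorization by monotonicity of the Kac--Rice integral, is their idea. Bounding cumulants by means of such a factorization is a method from statistical mechanics, which they trace back to Malyshev and to Martin--Yal\c{c}in. Their approach was adapted to real zeros by Do and Vu~\cite{DV}. Along these lines, Nguyen~\cite{Ngu1} obtained sharp asymptotics, with no logarithmic loss, for the cumulants and central moments of the number of roots of a Kostlan polynomial in an interval. In~\cite{NS}, almost orthogonality comes from contour integrals, a compactness argument for rational functions, translation invariance and a multiscale grouping of the points. The densities are then bounded by comparison with an explicit Gaussian polynomial. Lemmas~\ref{lem localization} and~\ref{lem Jensen} replace these two parts, and they require no symmetry.

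Another line of work desingularizes the densities by divided differences or by their higher-dimensional substitutes. It was pursued by Ancona and Letendre~\cite{AL2}, by Gass~\cite{Gas}, who simplified the combinatorics by using cumulants, and by Ancona, Gass, Letendre and Stecconi~\cite{AGLS}. The last two papers give exact cumulants asymptotics for Gaussian fields that need not be analytic and may decorrelate slowly. Their proofs are far longer than ours, but our method does not reach that generality.

The proof of Lemma~\ref{lem localization} combines two known devices. Exponential weights in the style of Agmon are a standard way to estimate Bergman kernels and projections through the $\debar$-equation, see~\cite{BC,Del,Lin}. Logarithmic poles have been used to prescribe vanishing since H\"ormander and Bombieri~\cite{Bom}. We are not aware of an earlier use of this combination to deal with the diagonal in Kac--Rice formulas. Finally, counting random zeros by Jensen's formula goes back to Offord, see~\cite[Section~7.1]{HKPV}. Nguyen~\cite{Ngu2} recently paired it with the two-point Kac--Rice formula to bound a variance, and Aguirre and Nguyen~\cite{AN} run the method of moments for Weyl polynomials from local moment bounds and approximate independence.

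\paragraph{Organization of the paper.}

Section~\ref{sec framework} sets up the notation and lists the classical tools. The three steps above and the proofs of Theorems~\ref{thm cumulants} and~\ref{thm main} occupy Section~\ref{sec asymptotics}.


\section{Framework and background}
\label{sec framework}

From now on an integer $p\geq2$ is fixed. The letters $C$ and $c$ stand for positive constants that may change from line to line. Unless otherwise stated, they depend only on $p$ and on the geometric data, and so does the threshold implied by the words ``for $d$ large enough''.

\subsection{Geometric setting}
\label{subsec setting}

Pointwise norms are denoted by $\norm{\cdot}$. The curvature of $\cL$ is $\omega=\frac{1}{2i}\partial\debar\ln\norm{e}^2$, where $e$ is a local holomorphic frame. Let $\rho$, $\nabla$ and $\Delta=\operatorname{div}\nabla$ be the distance, gradient and Laplacian of the metric $\omega(\cdot,i\cdot)$. Integrals over $\X$ are taken with respect to $\omega$. We write $\prsc{\cdot}{\cdot}$ for the $L^2$-inner product of sections, linear in the first variable, and $\Norm{s}^2=\int_\X\norm{s}^2$.

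Let $H_d=H^0(\X,\cE\otimes\cL^d)$, and let $\R H_d$ be the real subspace of sections commuting with the real structures. Then $H_d=\R H_d\oplus i\R H_d$, and $\prsc{\cdot}{\cdot}$ is real on $\R H_d$. By definition $s_d=\sum_j a_je_j$, where $(e_j)$ is an orthonormal basis of $\R H_d$, hence of $H_d$, and the $a_j$ are independent standard real Gaussians. In particular, $\mathbb{E}[\norm{s_d(z)}^2]=\sum_j\norm{e_j(z)}^2$ is the Bergman kernel on the diagonal. Its leading order is well known (\cite{Tia}, \cite[Theorem~4.1.1]{MM}): for $d$ large enough,
\begin{equation}
\label{eq Bergman}
\forall z\in\X,\qquad cd\leq\esp{\norm{s_d(z)}^2}\leq Cd.
\end{equation}

We need the $L^2$-estimate for $\debar$ in the following form.

\begin{prop}[H\"ormander--Demailly]
\label{prop Hormander}
The following holds for $d$ large enough. Let $W\geq0$ be a smooth function on $\X$ such that $\ln W$ is integrable and $\Delta\ln W\geq-d$ in the weak sense. Let $\alpha$ be a $(0,1)$-form with values in $\cE\otimes\cL^d$ such that $\int_\X\norm{\alpha}^2/W<+\infty$. Then there is an $L^2$ section $u$ of $\cE\otimes\cL^d$ such that:
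\begin{equation*}
\debar u=\alpha\qquad\text{and}\qquad\int_\X\frac{\norm{u}^2}{W}\leq\frac{C}{d}\int_\X\frac{\norm{\alpha}^2}{W}.
\end{equation*}
\end{prop}

This is~\cite[Th\'eor\`eme~5.1]{Dem} for $(1,1)$-forms with values in $T\X\otimes\cE\otimes\cL^d$, the metric of this bundle being divided by $W$. Its curvature current is then $\left(d+O(1)+\frac14\Delta\ln W\right)\omega\geq\frac d2\omega$.

Our weights are built from a smooth substitute for the squared distance. Fix a holomorphic embedding $\X\subset\C P^n$. For $x,z\in\X$ with lifts $\hat x,\hat z\in\C^{n+1}\setminus\{0\}$, set $\theta_x(z)=\norm{\hat x\wedge\hat z}^2\norm{\hat x}^{-2}\norm{\hat z}^{-2}$. Then, uniformly in $x\in\X$:
\begin{equation}
\label{eq theta}
c\rho(x,\cdot)^2\leq\theta_x\leq C\rho(x,\cdot)^2,\qquad\norm{\nabla\theta_x}^2\leq C\theta_x,\qquad\Delta\theta_x\leq C,\qquad\Delta\ln\theta_x\geq-C.
\end{equation}
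The first property holds because $\theta_x(z)$ is the squared sine of the Fubini--Study distance, and an embedding of $\X$ is bi-Lipschitz onto its image. The next two follow, since $\theta$ is smooth on $\X^2$ and $\nabla\theta_x$ vanishes at $x$. For the last one, meant in the weak sense, take a local holomorphic lift $z\mapsto\hat z$. Then $\ln\norm{\hat x\wedge\hat z}^2$ is subharmonic, while $\ln\norm{\hat z}^2$ is smooth and independent of $x$.

\subsection{Partitions and cumulants}
\label{subsec cumulants}

Let $Y_1,\dots,Y_p$ be bounded random variables. For $A\subset\{1,\dots,p\}$ we set $Y_A=\prod_{i\in A}Y_i$. Their joint cumulant is the multilinear expression:
\begin{equation}
\label{eq def cumulant}
\kappa(Y_1,\dots,Y_p)=\sum_{\cI\in\pa_p}(-1)^{\norm{\cI}-1}(\norm{\cI}-1)!\prod_{I\in\cI}\esp{Y_I}.
\end{equation}
For $p=2$ this is the covariance. We use two standard facts, see~\cite[Chapter~3]{PT}. First, the cumulant vanishes if the $Y_i$ can be split into two non-empty families that are independent of one another. Second, central moments are recovered from cumulants by:
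\begin{equation}
\label{eq moments cumulants}
\esp{\prod_{i=1}^p\bigl(Y_i-\esp{Y_i}\bigr)}=\sum_{\substack{\cI\in\pa_p\\ \text{without singletons}}}\ \prod_{I\in\cI}\kappa\bigl((Y_i)_{i\in I}\bigr).
\end{equation}

\subsection{Kac--Rice formulas and divisors}
\label{subsec Kac Rice}

\begin{dfn}
Given an effective divisor $D$ on $\X$, let $H_d(-D)\subset H_d$ be the space of sections vanishing on $D$, multiplicities included. We denote by $V_D$ its orthogonal complement in $H_d$.
\end{dfn}

Let $x=(x_1,\dots,x_k)$ be a tuple of $k\leq p$ distinct points of $M$, and let $D(x)=2x_1+\dots+2x_k$. Near each $x_i$, choose an arc-length coordinate on $M$ and a real unit frame of $\cE\otimes\cL^d$ along $M$. A section $s\in H_d$ then restricts to a function $f$, which is real-valued if $s\in\R H_d$. Set:
\begin{equation*}
j_x(s)=\bigl(f(x_1),f'(x_1),\dots,f(x_k),f'(x_k)\bigr)\in\C^{2k}.
\end{equation*}
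The kernel of $j_x$ is $H_d(-D(x))$. By the Riemann--Roch Theorem, it has codimension $2k$ as soon as $\deg(\cE\otimes\cL^d)-2p>2\mathfrak{g}-2$, where $\mathfrak{g}$ is the genus of $\X$. We assume this from now on. Then $j_x$ maps $\R H_d$ onto $\R^{2k}$, so the covariance matrix $\Gamma_x$ of $j_x(s_d)$ is positive definite.

For $a\in\R^{2k}$, let $v_{x,a}\in\R H_d$ be such that $a\cdot j_x(s)=\prsc{s}{v_{x,a}}$ for all $s\in\R H_d$. This identity extends to all $s\in H_d$ by $\C$-linearity. Hence:
\begin{equation}
\label{eq Riesz}
v_{x,a}\in V_{D(x)}\qquad\text{and}\qquad a\cdot\Gamma_xa=\esp{\prsc{s_d}{v_{x,a}}^2}=\Norm{v_{x,a}}^2.
\end{equation}

\begin{dfn}[Kac--Rice density]
For $t\in\R^k$, write $\tilde t=(0,t_1,\dots,0,t_k)\in\R^{2k}$. We set:
\begin{equation*}
\cR_d(x)=\frac{J(\Gamma_x)}{(2\pi)^k\sqrt{\det\Gamma_x}},\qquad\text{where}\qquad J(\Gamma)=\int_{\R^k}\norm{t_1\cdots t_k}\exp\left(-\tfrac12\,\tilde t\cdot\Gamma^{-1}\tilde t\,\right)\mathrm{d}t.
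\end{equation*}
\end{dfn}

The local choices only affect the signs of the components of $j_x$, so they do not affect $\cR_d$. The Kac--Rice formula states that, for any bounded Borel function $\Phi$ on $M^k$, the expected sum of $\Phi$ over the $k$-tuples of distinct points of $Z_d$ is $\int_{M^k}\Phi\,\cR_d\dV^k$. See~\cite[Theorems~3.2 and~6.2]{AW}, the latter being applied to $(f(x_1),\dots,f(x_k))$ on products of disjoint arcs.

Let $(\psi_i)_{i\in A}$ be at most $p$ bounded Borel functions on $M$. Sorting the tuples in $Z_d^A$ according to which of their entries coincide, we get:
\begin{equation}
\label{eq Kac Rice}
\esp{\prod_{i\in A}\prsc{\nu_d}{\psi_i}}=\sum_{\cI\in\pa_A}\int_{x\in M^\cI}\left(\prod_{I\in\cI}\prod_{i\in I}\psi_i(x_I)\right)\cR_d(x)\,\dV^{\norm{\cI}}.
\end{equation}


\section{Asymptotics of the central moments}
\label{sec asymptotics}

We will separate groups of points by level sets of functions of the following kind.

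\begin{dfn}
A smooth function $\tau:\X\to\R$ is \emph{admissible} if $\norm{\nabla\tau}\leq1$ and $\norm{\Delta\tau}\leq1$.
\end{dfn}

Changing the sign or adding a constant preserves admissibility. No constant below depends on the admissible function under consideration.

\subsection{Localization near a divisor}
\label{subsec localization}

The following deterministic lemma is the heart of the proof.

\begin{lem}[Localization]
\label{lem localization}
There exists $K\geq1$ such that the following holds for $d$ large enough. If $\tau$ is admissible and $D$ is an effective divisor of degree at most $2p$ supported in $\{\tau\leq0\}$, then:
\begin{equation*}
\forall v\in V_D,\qquad\int_\X e^{\sqrt{d}\,\tau/K}\norm{v}^2\leq C\Norm{v}^2.
\end{equation*}
\end{lem}

\begin{proof}
In this proof the constants $C$ do not depend on $K$, which is chosen at the end. Let $r=K/\sqrt{d}$, and assume that $d\geq K^2$, so that $r\leq1$. We have to bound $\Lambda=\int_\X e^{\tau/r}\norm{v}^2$. Write $D=z_1+\dots+z_q$, with repetitions allowed, and set:
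\begin{equation*}
W=e^{\tau/r}\prod_{j=1}^qw_j,\qquad\text{where}\qquad w_j=\frac{\theta_{z_j}}{\theta_{z_j}+r^2}\in[0,1].
\end{equation*}

\emph{Estimates on the weight.} We have $\Delta\ln F\leq\Delta F/F$ for any smooth $F>0$. Hence, by~\eqref{eq theta}:
\begin{equation*}
\Delta\ln w_j\geq-C-\frac{\Delta\theta_{z_j}}{\theta_{z_j}+r^2}\geq-\frac{C}{r^2}
\qquad\text{and}\qquad
\frac{\norm{\nabla w_j}^2}{w_j}=\frac{r^4\norm{\nabla\theta_{z_j}}^2}{\theta_{z_j}(\theta_{z_j}+r^2)^3}\leq\frac{C}{r^2}.
\end{equation*}
Since $\tau$ is admissible, $q\leq2p$ and $W\leq e^{\tau/r}w_j\leq e^{\tau/r}$, it follows that:
\begin{equation}
\label{eq weight}
\Delta\ln W\geq-\frac{Cd}{K^2}
\qquad\text{and}\qquad
\frac{\norm{\nabla W}^2}{W}\leq CW\left(\frac{1}{r^2}+\sum_{j=1}^q\frac{\norm{\nabla w_j}^2}{w_j^2}\right)\leq\frac{Cd}{K^2}\,e^{\tau/r}.
\end{equation}
Moreover, at every point of $\X$,
\begin{equation}
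\label{eq weight below}
e^{\tau/r}\leq2^{2p}\,W+C.
\end{equation}
Indeed, if $\theta_{z_j}\geq r^2$ for all $j$, then all the $w_j$ are at least $\frac12$. Otherwise the point lies within distance $Cr$ of some $z_j$, and then $\tau\leq Cr$ because $\tau(z_j)\leq0$.

\emph{Correcting $Wv$ into a holomorphic section.} By~\eqref{eq weight}, if $K$ is large enough, we can apply Proposition~\ref{prop Hormander} to $\alpha=\debar(Wv)=\debar W\otimes v$. We get a section $u$ such that $s=Wv-u$ is holomorphic and
\begin{equation*}
\int_\X\frac{\norm{u}^2}{W}\leq\frac{C}{d}\int_\X\frac{\norm{\nabla W}^2}{W}\norm{v}^2\leq\frac{C}{K^2}\Lambda.
\end{equation*}
In particular $\int_\X\norm{s}^2/W$ is finite. Near a point $z$ of multiplicity $m$ in $D$ we have $W=O(\rho(z,\cdot)^{2m})$, so $s$ vanishes to order at least $m$ at $z$. Thus $s\in H_d(-D)$, and $\prsc{s}{v}=0$.

\emph{Conclusion.} By this orthogonality and the Cauchy--Schwarz inequality,
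\begin{equation*}
\int_\X W\norm{v}^2=\prsc{u}{v}\leq\left(\int_\X\frac{\norm{u}^2}{W}\right)^{\frac12}\left(\int_\X W\norm{v}^2\right)^{\frac12}.
\end{equation*}
Hence $\int_\X W\norm{v}^2\leq CK^{-2}\Lambda$, and~\eqref{eq weight below} gives $\Lambda\leq CK^{-2}\Lambda+C\Norm{v}^2$. Since $\Lambda$ is finite, it remains to fix $K$ so large that $CK^{-2}\leq\frac12$.
\end{proof}

\subsection{Factorization at large distance}
\label{subsec factorization}

We now turn localization into approximate independence, by comparing covariance matrices as in~\cite{NS}.

\begin{lem}
\label{lem factorization}
There exists $\lambda_0>0$ such that the following holds for $d$ large enough. Let $\tau$ be admissible and let $\lambda\geq\lambda_0$. Let $x\in M^k$ and $y\in M^l$ be tuples of distinct points, with $k+l\leq p$, such that $\tau(x_i)\leq0$ and $\tau(y_j)\geq\lambda/\sqrt{d}$ for all $i$ and $j$. Then:
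\begin{equation*}
\norm{\cR_d(x,y)-\cR_d(x)\cR_d(y)}\leq Ce^{-c\lambda}\,\cR_d(x)\cR_d(y).
\end{equation*}
\end{lem}

\begin{proof}
Let $v\in V_{D(x)}$ and $v'\in V_{D(y)}$. We apply Lemma~\ref{lem localization} to $v$ with the function $\tau$, and to $v'$ with $\tau'=\lambda/\sqrt{d}-\tau$. By the Cauchy--Schwarz inequality,
\begin{equation*}
e^{\frac{\lambda}{2K}}\norm{\prsc{v}{v'}}\leq\int_\X\left(e^{\frac{\sqrt{d}\,\tau}{2K}}\norm{v}\right)\left(e^{\frac{\sqrt{d}\,\tau'}{2K}}\norm{v'}\right)\leq C\Norm{v}\Norm{v'}.
\end{equation*}
Let $\epsilon=Ce^{-\frac{\lambda}{2K}}$, and choose $\lambda_0$ so that $\epsilon\leq\frac12$. Then $\Norm{v+v'}^2$ lies between $1-\epsilon$ and $1+\epsilon$ times $\Norm{v}^2+\Norm{v'}^2$. Since $v_{(x,y),(a,b)}=v_{x,a}+v_{y,b}$, Equation~\eqref{eq Riesz} yields, in the sense of quadratic forms:
\begin{equation*}
(1-\epsilon)\,\Gamma_x\oplus\Gamma_y\leq\Gamma_{(x,y)}\leq(1+\epsilon)\,\Gamma_x\oplus\Gamma_y.
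\end{equation*}
On positive definite matrices of size $2(k+l)$, both $\Gamma\mapsto J(\Gamma)$ and $\Gamma\mapsto\sqrt{\det\Gamma}$ are non-decreasing and homogeneous of degree $k+l$. Both split as products when evaluated at $\Gamma_x\oplus\Gamma_y$. Therefore:
\begin{equation*}
\left(\frac{1-\epsilon}{1+\epsilon}\right)^{k+l}\leq\frac{\cR_d(x,y)}{\cR_d(x)\cR_d(y)}\leq\left(\frac{1+\epsilon}{1-\epsilon}\right)^{k+l}.\qedhere
\end{equation*}
\end{proof}

\begin{cor}
\label{cor factorization}
Let $d$, $\tau$ and $\lambda$ be as in Lemma~\ref{lem factorization}, and let $A,B\subset\{1,\dots,p\}$ be disjoint. Let $Y_i=\prsc{\nu_d}{\psi_i}$, where $\psi_i\geq0$ is a bounded Borel function that vanishes outside $\{\tau\leq0\}$ if $i\in A$, and outside $\{\tau\geq\lambda/\sqrt{d}\}$ if $i\in B$. Then:
\begin{equation*}
\bigl\lvert\esp{Y_AY_B}-\esp{Y_A}\esp{Y_B}\bigr\rvert\leq Ce^{-c\lambda}\,\esp{Y_A}\esp{Y_B}.
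\end{equation*}
\end{cor}

\begin{proof}
We may assume that $A$ and $B$ are non-empty. Expand $\esp{Y_AY_B}$ by~\eqref{eq Kac Rice}. A partition with a block meeting both $A$ and $B$ contributes $0$, so the sum runs over $\pa_A\times\pa_B$. By Lemma~\ref{lem factorization}, each integrand differs by a relative error at most $Ce^{-c\lambda}$ from the corresponding non-negative integrand in the expansion of $\esp{Y_A}\esp{Y_B}$.
\end{proof}

\subsection{An upper bound on the number of zeros in a small ball}
\label{subsec Jensen}

\begin{lem}
\label{lem Jensen}
Let $b>0$ and $x\in M$. Let $N$ be the number of zeros of $s_d$ in $\X$ within distance $b/\sqrt{d}$ of $x$. Then $\esp{2^{N/4}}\leq C$ for $d$ large enough, where $C$ and the threshold depend on $b$ but not on $x$.
\end{lem}

\begin{proof}
Using a fixed finite atlas, we find a holomorphic coordinate $\zeta$ centered at $x$ and holomorphic frames $e_\cE$ and $e_\cL$, defined on a disc of fixed radius. We can arrange that $\zeta$ is bi-Lipschitz and that $\ln\norm{e_\cE}$ and $\ln\norm{e_\cL}$ are bounded in $\mathcal{C}^2$, uniformly in $x$. Write $s_d=fe$, where $e=e_\cE\otimes e_\cL^d$ and $f$ is holomorphic. The zeros we count lie in $\{\norm{\zeta}\leq r\}$, with $r=C/\sqrt{d}$.

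Let $\operatorname{Av}$ denote the average over the circle $\{\norm{\zeta}=2r\}$, and let $S=\operatorname{Av}(\norm{s_d}^2)$. Linear terms average to $0$, so Taylor's formula gives $\operatorname{Av}(\ln\norm{e})-\ln\norm{e(x)}=O(dr^2)=O(1)$. By Jensen's formula and the concavity of the logarithm, almost surely:
\begin{equation*}
N\ln2\leq\operatorname{Av}(\ln\norm{f})-\ln\norm{f(x)}\leq\tfrac12\ln S-\ln\norm{s_d(x)}+C.
\end{equation*}
By~\eqref{eq Bergman}, we have $\esp{S}\leq Cd$, and $\norm{s_d(x)}$ is the absolute value of a centered real Gaussian of variance at least $cd$. Since $\norm{t}^{-\frac12}$ is integrable near $0$, we get:
\begin{equation*}
\esp{2^{\frac N4}}^2\leq C\,\esp{S^{\frac18}\norm{s_d(x)}^{-\frac14}}^2\leq C\,\esp{S^{\frac14}}\esp{\norm{s_d(x)}^{-\frac12}}\leq Cd^{\frac14}d^{-\frac14}=C.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorems~\ref{thm cumulants} and~\ref{thm main}}
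\label{subsec proof}

\begin{proof}[Proof of Theorem~\ref{thm cumulants}]
By multilinearity, we may assume that $0\leq\phi_i\leq1$ for all $i$.

\emph{Cutting $M$ into cells.} Fix a smooth embedding $(\tau_1,\tau_2,\tau_3):\X\to\R^3$, scaled so that its three components are admissible. For $a\in\Z^3$, let $Q_a$ be the set of points of $M$ sent into the cube $d^{-\frac12}(a+[0,1)^3)$. As $M$ has finite length, only $O(\sqrt{d})$ of these cells are non-empty. As the embedding is bi-Lipschitz, they have diameter $O(d^{-\frac12})$ in $\X$. Hence $\esp{\nu_d(Q_a)^p}\leq C$ by Lemma~\ref{lem Jensen}.

By multilinearity again, the cumulant we want to bound is the sum of the $\kappa(Y_1,\dots,Y_p)$, where $Y_i=\langle\nu_d\,,\phi_i\mathbf{1}_{Q_{a_i}}\rangle$, over all $p$-tuples $(a_1,\dots,a_p)$ of indices of non-empty cells. Fix such a tuple and let $\ell=\max_{i,j}\Norm{a_i-a_j}_\infty$. We claim that:
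\begin{equation}
\label{eq local cumulant}
\norm{\kappa(Y_1,\dots,Y_p)}\leq Ce^{-c\ell}.
\end{equation}

\emph{Proof of~\eqref{eq local cumulant}.} H\"older's inequality gives $0\leq\esp{Y_I}\leq C$ for all $I\subset\{1,\dots,p\}$. By~\eqref{eq def cumulant}, this settles the case $\ell\leq p(\lambda_0+1)$. Assume now that $\lambda=\ell/p-1$ exceeds $\lambda_0$.

For some $m\in\{1,2,3\}$, the $m$-th coordinates of $a_1,\dots,a_p$ span an interval of length $\ell$. Two consecutive values $n<n'$ among them satisfy $n'-n\geq\ell/p$. Let $A$ be the set of $i$ such that the $m$-th coordinate of $a_i$ is at most $n$, and let $B$ be its complement. Both are non-empty. The admissible function $\tau=\tau_m-(n+1)/\sqrt{d}$ is non-positive on $Q_{a_i}$ for $i\in A$, and is at least $\lambda/\sqrt{d}$ on $Q_{a_i}$ for $i\in B$. Corollary~\ref{cor factorization} then shows that:
\begin{equation*}
\forall I\subset\{1,\dots,p\},\qquad\esp{Y_I}=\esp{Y_{I\cap A}}\esp{Y_{I\cap B}}+O(e^{-c\lambda}).
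\end{equation*}
The products on the right-hand side are the mixed moments of the family formed by $(Y_i)_{i\in A}$ and an independent copy of $(Y_i)_{i\in B}$. They are bounded, and the cumulant of this family is $0$. Substituting in~\eqref{eq def cumulant} proves~\eqref{eq local cumulant}.

\emph{Summation.} There are $O(\sqrt{d})$ choices for $a_1$. Given $a_1$ and $\ell$, there are at most $(2\ell+1)^{3p}$ choices for $(a_2,\dots,a_p)$. Thus:
\begin{equation*}
\bigl\lvert\kappa\bigl(\prsc{\nu_d}{\phi_1},\dots,\prsc{\nu_d}{\phi_p}\bigr)\bigr\rvert\leq C\sqrt{d}\,\sum_{\ell\geq0}(2\ell+1)^{3p}e^{-c\ell}\leq C\sqrt{d}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Apply~\eqref{eq moments cumulants} to $Y_i=\prsc{\nu_d}{\phi_i}$. The partitions into pairs give exactly the leading term of~\eqref{eq main 1}. Any other partition $\cI$ without singletons has a block of size at least $3$, so that $2\norm{\cI}+1\leq p$, that is $\norm{\cI}\leq\left\lfloor\frac{p-1}{2}\right\rfloor$. By Theorem~\ref{thm cumulants} applied to each block, its contribution is at most $Cd^{\norm{\cI}/2}\prod_i\Norm{\phi_i}_\infty$ in absolute value. This proves~\eqref{eq main 1}. Since $\frac12\left\lfloor\frac{p-1}{2}\right\rfloor<\frac p4$, substituting Theorem~\ref{thm variance} in~\eqref{eq main 1} gives~\eqref{eq main 2}. The last assertion holds because $\pp_p$ has $\mu_p$ elements.
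\end{proof}


\end{document}
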